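# Sharp fundamental gaps for convex potentials on Hamming graphs and on paths with a barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jarret and Jordan proved sharp spectral gap bounds for convex potentials on the path and on the symmetric subspace of the hypercube. We strengthen both. The hypercube bound extends, with the same constant, to Hamming graphs over any alphabet, where the reduced problem has arbitrarily high dimension. Equivalently, the Bose–Hubbard model on a complete graph with unit hopping and arbitrary convex on-site energies has gap at least 2, for any number of sites and particles. On the path, we show that a convex potential or a centred well can only increase the gap of a symmetric barrier. The continuum limit settles the remaining cases of a conjecture of Ashbaugh and Kielty.

## 1. Introduction

Write $\Gamma=\lambda_2-\lambda_1$ for the difference of the two lowest eigenvalues, and $L$ for a graph Laplacian.

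### Known results

Jarret and Jordan [1] proved two sharp bounds for $L+W$:

- on the $N$-vertex path, $\Gamma\ge 2-2\cos(\pi/N)$ if $W$ is convex;
- on the permutation-symmetric subspace of the hypercube, $\Gamma\ge2$ if $W$ is a convex function of the Hamming weight.

Both are statements about tridiagonal matrices. Earlier, Ashbaugh and Benguria [2] had treated symmetric single wells on the path. Braida, Bermot and Apers [3] recently covered further one-dimensional potentials, with non-sharp constants.

In higher dimension, Bravyi, Gosset, Liu and Wong proved a sharp gap for Lee–Yang spin Hamiltonians, which Wei [4] extended to damped generators of stability-preserving semigroups. Wei also shows that such generators have differential order at most two. That framework therefore admits only on-site energies that are at most quadratic.

On the unit interval, consider Robin conditions with parameter $\alpha$. Constant potentials minimize the gap among convex potentials when $\alpha\ge-1$, and among centred single wells when $\alpha\ge0$. These results are due to Lavine [5], Horváth [6], Andrews–Clutterbuck–Hauer [7] and Ashbaugh–Kielty [8]; see [8] for the full history. Conjecture 3.1 of [8] asserts both statements for every $\alpha$.

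### New results

Let $q\ge2$, $N\ge1$, and $w_{ab}=w_{ba}>0$ for distinct $a,b\in[q]$. Put $w_*=\min_{a\ne b} w_{ab}$. The weighted Hamming graph has vertex set $[q]^N$. Two strings that differ in exactly one position, where they read $a$ and $b$, are joined by an edge of weight $w_{ab}$. Let $n_a(x)$ count the occurrences of the letter $a$ in $x$.

**Theorem A.** Let $V_1,\dots,V_q:\{0,\dots,N\}\to\mathbb R$ be convex, and let $W(x)=\sum_aV_a(n_a(x))$. On functions invariant under permutations of the $N$ positions,
$$\Gamma(L+W)\ge 2w_* .$$
For every $q$, $N$ and $(w_{ab})$, the infimum of the gap over such potentials equals $2w_*$.

The case $q=2$ is the hypercube theorem of [1]. In general the symmetric subspace lives on a lattice simplex of dimension $q-1$, where the oscillation theory used in [1] is unavailable. Up to a linear potential, the operator is the $N$-particle Bose–Hubbard Hamiltonian
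$$-\sum_{a\ne b}w_{ab}\,\hat b_a^\dagger \hat b_b+\sum_aV_a(\hat n_a).$$

Neither separability nor the restriction to symmetric functions can be dropped. Take $N=2$, unit weights, and $W=M(n_1-n_2)^2$ with $M\to\infty$. For $q=3$ the symmetric gap tends to zero, and for $q=2$ the gap on the full space tends to zero. In each case $W$ vanishes on exactly two basis states, which are non-adjacent and have equal diagonal entries.

On the path $\{1,\dots,N\}$, $N\ge2$, put $i^*=N+1-i$.

- $U$ is a *symmetric barrier* if $U_i=U_{i^*}$ for all $i$ and $U_i\le U_{i+1}$ for $i<N/2$.
- $W$ is a *centred well* if $W_i\ge W_{i+1}$ for $i<N/2$ and $W_i\le W_{i+1}$ for $i>N/2$. It need not be symmetric.

**Theorem B.** Assume either

(a) $U$ is a symmetric barrier, and $W$ is convex or a centred well; or

(b) $U=\beta\mathbf 1_{\{1,N\}}$ with $0\le\beta\le1$, and $W$ is convex.

Then $\Gamma(L+U+W)\ge\Gamma(L+U)$, with equality only if $W$ is constant.

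The path theorem of [1] is the inequality for $U=0$ and convex $W$. Together, (a) and (b) cover every boundary parameter $\beta\le1$. The value $\beta=1$ gives the sharp Dirichlet bound
$$\Gamma\ge 2\cos\frac{\pi}{N+1}-2\cos\frac{2\pi}{N+1}$$
for convex potentials, which is the discrete form of Lavine's $3\pi^2/D^2$.

Let $\Lambda(V,\alpha)$ be the gap of $-y''+Vy$ on $(-\frac12,\frac12)$ with $y'(\pm\frac12)=\mp\alpha y(\pm\frac12)$.

**Corollary C.** Let $V$ be bounded. Suppose that $V$ is convex, or that it is nonincreasing for $x<0$ and nondecreasing for $x>0$. Then $\Lambda(V,\alpha)\ge\Lambda(0,\alpha)$ for every $\alpha\le0$, with equality only if $V$ is constant almost everywhere.

This covers the whole parameter range left open in [8, Conjecture 3.1]. To my knowledge the three results are new apart from the special cases noted above.

**Sources of ideas.** The bisection in Lemma 1 is modelled on Lovász–Simonovits localization [9]. Moving a single discrepancy through a network, as in Lemma 2, is inspired by the recursive coupling of Chen and Gu [10]. The variational reductions in §3.4 follow [5, 6]. Reflection about the node of the second eigenvector comes from [1].

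## 2. Proof of Theorem A

Identify a symmetric function $\psi$ with the polynomial $\sum_x\psi(x)z_{x_1}\cdots z_{x_N}$. This is an isomorphism onto the space $\mathcal P_N$ of real homogeneous polynomials of degree $N$ in $z_1,\dots,z_q$. Under it:

- $e^{-\varepsilon L}$ is the substitution $p\mapsto p^K$, where $p^K(z)=p(Kz)$, $K=e^{-\varepsilon L_1}$, and $L_1$ is the Laplacian for $N=1$;
- $e^{-\varepsilon W}$ is a product of $q$ *multipliers*. A multiplier is a map $C:z^n\mapsto c_{n_i}z^n$, where $i$ is fixed and $c_0,\dots,c_N$ is positive and log-concave.

We construct an oscillation seminorm that substitutions contract and multipliers do not increase.

Throughout, a *log-concave sequence* is nonzero and nonnegative, its support is a finite interval of $\{0,1,\dots\}$, and $c_k^2\ge c_{k-1}c_{k+1}$.

### 2.1 Gates

A *gate* is a polynomial
$$G(\xi,\eta)=\xi^\tau\eta^\sigma\sum_kc_k\frac{(\xi\eta)^k}{k!},$$
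where $\sigma,\tau\ge0$ are integers and $c$ is log-concave.

**Lemma 1.** Let $P,Q$ be real linear functionals on $\mathbb R[\xi,\eta]$. Let $G$ be a gate with $P(\partial_\eta G)>0$ and $Q(G)>0$. Then some gate $G'$ with $\deg G'<\deg G$ satisfies one of the following:

(i) $P(\xi G')>0$ and $Q(G')>0$;

(ii) $P(G')>0$ and $Q(\eta G')>0$.

The same holds with $\xi$ and $\eta$ interchanged.

*Proof.* If $\sigma>0$ and $P(G/\eta)>0$, then $G'=G/\eta$ satisfies (ii). Otherwise put $P_0=0$ and
$$P_k=\frac{P(\xi^{\tau+k}\eta^{\sigma+k-1})}{(k-1)!}\quad(k\ge1),\qquad Q_k=\frac{Q(\xi^{\tau+k}\eta^{\sigma+k})}{k!}\quad (k\ge0).$$
The product rule gives
$$\sum c_kP_k>0,\qquad\sum c_kQ_k>0.\tag{1}$$
Among log-concave sequences that satisfy (1) and are supported within the support of $c$, choose one with minimal support $[l,r]$. Call it $c$ again. Since $P_0=0$, we have $r\ge1$.

If $\sum kc_kQ_k>0$, then (ii) holds for
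$$G'=\xi^{\tau+1}\eta^\sigma\sum_{k\ge1}c_k\frac{(\xi\eta)^{k-1}}{(k-1)!}.$$
So assume $\sum kc_kQ_k\le0$. This forces $l<r$.

For real $s\in[l+1,r]$, split $c=c^++c^-$, where
$$c_k^+=c_k\min\{1,\max\{0,k+1-s\}\}.$$
Both pieces are log-concave with smaller support, so neither satisfies (1).

Let $P^+(s)$ and $Q^+(s)$ be the two sums in (1) for $c^+$. They are not both positive. They are not both nonpositive either, since $c^-$ would then satisfy (1). Thus exactly one of them is positive. By continuity and connectedness, it is the same one for all $s$.

It cannot be $Q^+$. Otherwise $\sum_{k\ge j}c_kQ_k>0$ for all $1\le j\le r$, and summing over $j$ gives $\sum kc_kQ_k>0$. Hence
$$\sum_{k\ge j}c_kP_k>0\quad(l<j\le r),\qquad c_rQ_r\le0 .$$
The ratio $c_{k-1}/c_k$ is positive and nondecreasing for $l<k\le r$. Abel summation therefore gives $\sum_{k=l+1}^rc_{k-1}P_k>0$. Also $\sum_{k<r}c_kQ_k>0$. So (i) holds for
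$$G'=\xi^\tau\eta^\sigma\sum_{k<r}c_k\frac{(\xi\eta)^k}{k!}.$$
The last assertion follows because the class of gates is symmetric in $\xi$ and $\eta$. ∎

### 2.2 Networks

A *network* consists of a finite set $E$ of nodes and entrywise nonnegative matrices $A\in\mathbb R^{E\times E}$ and $B\in\mathbb R^{q\times E}$. For a polynomial $p(z)$ and a polynomial $D$ in the variables $(\xi_e,\eta_e)_{e\in E}$, put
$$\langle D,p\rangle=D(\partial_x,\partial_y)\Big[p(Bx)\,e^{y^{\mathsf T}Ax}\Big]_{x=y=0},\qquad x,y\in\mathbb R^E .$$
Multiplying the bracket by $x_f$ or $y_f$ has the same effect as differentiating $D$ in $\xi_f$ or $\eta_f$, respectively. Differentiating the bracket in $x_e$ or $y_e$ therefore gives
$$\langle\xi_eD,p\rangle=\sum_aB_{ae}\langle D,\partial_ap\rangle+\sum_fA_{fe}\langle\partial_{\eta_f}D,p\rangle,\tag{2}$$
$$\langle\eta_eD,p\rangle=\sum_fA_{ef}\langle\partial_{\xi_f}D,p\rangle.\tag{3}$$

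A *gate product* is a polynomial $D=\prod_eG_e(\xi_e,\eta_e)$ in which every $G_e$ is a gate. Let $\mathcal G$ be the set of functionals $g=\langle D,\cdot\rangle$, over all networks and all gate products. It has three immediate properties.

- Each $g\in\mathcal G$ is nonnegative on monomials.
- $\mathcal G$ contains each coefficient functional $p\mapsto\partial^np(0)$. Take $E=[q]$, $A=0$, $B=I$ and $D=\xi^n$.
- If $g\in\mathcal G$ and $K$ is entrywise nonnegative, then $g^K:p\mapsto g(p^K)$ is in $\mathcal G$. Replace $B$ by $KB$.

**Lemma 2.** Let $C$ be a multiplier, and let $p_1,p_2\in\mathcal P_N$ be such that $p_1+p_2$ has nonpositive coefficients. Suppose that
$$g(\partial_aCp_1)>0,\qquad g(\partial_bCp_2)>0$$
for some $g\in\mathcal G$ and $a,b\in[q]$. Then
$$g'(\partial_{a'}p_1)>0,\qquad g'(\partial_{b'}p_2)>0$$
for some $g'\in\mathcal G$ and $a',b'\in[q]$.

*Proof.* **Step 1: absorb $C$ into the network.** Add two nodes $u,v$ to the network of $g$. Give them the gate $1$, zero rows and columns in $A$, and the unit columns $e_a,e_b$ in $B$. Then $g(\partial_ap)=\langle\xi_uD,p\rangle$ and $g(\partial_bp)=\langle\xi_vD,p\rangle$.

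Suppose $C$ acts on the variable $z_i$ with sequence $c$. Add one more node $*$, with gate $\sum_kc_k(\xi\eta)^k/k!$. In the bracket, replace the $i$th argument $(Bx)_i$ of $p$ by $x_*$, and multiply by $e^{y_*(Bx)_i}$. The result is again the bracket of a network.

Applied at $x_*=y_*=0$, the new gate sends $x_*^ke^{y_*(Bx)_i}$ to $c_k(Bx)_i^k$. It thus turns the new bracket of $p$ into the old bracket of $Cp$. We now fix this enlarged network. It carries a gate product $D$ with
$$\langle\xi_uD,p_1\rangle>0,\qquad\langle\xi_vD,p_2\rangle>0.\tag{4}$$

**Step 2: remove $\xi_u$.** Put $P(D)=\langle D,p_1\rangle$ and $Q(D)=\langle\xi_vD,p_2\rangle$. Consider the gate products $D$ that satisfy, for some node $e$, one of

(I) $P(\xi_eD)>0$ and $Q(D)>0$;

(II) $P(D)>0$ and $Q(\eta_eD)>0$.

By (4), one exists. Choose one of least total degree.

Suppose it satisfies (II). By (3),
$$Q(\eta_eD)=A_{ev}\langle D,p_2\rangle+\sum_fA_{ef}\,Q(\partial_{\xi_f}D).$$
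The hypothesis on $p_1+p_2$ gives $\langle D,p_2\rangle\le-\langle D,p_1\rangle<0$. Hence $Q(\partial_{\xi_f}D)>0$ for some $f$. Freeze the gates at all other nodes, and apply Lemma 1 to $G_f$ with $\xi,\eta$ interchanged and $P,Q$ interchanged. This yields a gate product of smaller degree satisfying (I) or (II), a contradiction.

So $D$ satisfies (I). If $P(\partial_{\eta_f}D)>0$ for some $f$, then Lemma 1 again contradicts minimality. By (2), there is therefore an $a'$ with
$$\langle D,\partial_{a'}p_1\rangle>0,\qquad\langle\xi_vD,p_2\rangle>0 .$$

**Step 3: remove $\xi_v$.** Repeat Step 2 with $P(D)=\langle D,p_2\rangle$ and $Q(D)=\langle D,\partial_{a'}p_1\rangle$. The last display is condition (I) with $e=v$. This time (3) gives $Q(\eta_eD)=\sum_fA_{ef}Q(\partial_{\xi_f}D)$, with no extra term. We obtain a gate product $D'$ and a letter $b'$ with $\langle D',\partial_{b'}p_2\rangle>0$ and $\langle D',\partial_{a'}p_1\rangle>0$. ∎

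### 2.3 The contraction

Let $\varphi,\psi\in\mathcal P_N$, where all coefficients of $\psi$ are positive. Define
$$\operatorname{osc}(\varphi\mid\psi)=\sup_{g,a,b}\left[\frac{g(\partial_a\varphi)}{g(\partial_a\psi)}-\frac{g(\partial_b\varphi)}{g(\partial_b\psi)}\right].$$
Here $g$ ranges over the members of $\mathcal G$ that are not identically zero on $\mathcal P_{N-1}$, so the denominators are positive.

Each quotient is a weighted average of the coefficient ratios $\varphi_n/\psi_n$, so the supremum is finite. As a supremum of continuous functions, it is lower semicontinuous in $(\varphi,\psi)$. If it vanishes, the coefficient functionals show that $\varphi_{n+e_a}/\psi_{n+e_a}$ is independent of $a$ whenever $|n|=N-1$. In that case $\varphi$ is a multiple of $\psi$.

We use Hopf's inequality [11]. Let $K$ be a square matrix with positive entries, and let $\kappa=\min K_{ab}/\max K_{ab}$. Let $h$ be a positive vector and $F$ a real vector. Then the numbers
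$$\frac{\sum_cK_{ca}h_cF_c}{\sum_cK_{ca}h_c},\qquad a\in[q],$$
differ from one another by at most $\frac{1-\kappa}{1+\kappa}(\max F-\min F)$.

**Proposition 3.** For every multiplier $C$ and every positive matrix $K$,
$$\operatorname{osc}(C\varphi\mid C\psi)\le\operatorname{osc}(\varphi\mid\psi),\qquad
\operatorname{osc}(\varphi^K\mid\psi^K)\le\frac{1-\kappa}{1+\kappa}\operatorname{osc}(\varphi\mid\psi).$$

*Proof.* Let $M=\operatorname{osc}(\varphi\mid\psi)\ge0$. If the first inequality fails, there are $g,a,b$ and a real number $s$ with
$$\frac{g(\partial_aC\varphi)}{g(\partial_aC\psi)}>s,\qquad\frac{g(\partial_bC\varphi)}{g(\partial_bC\psi)}<s-M .$$
Apply Lemma 2 to $p_1=\varphi-s\psi$ and $p_2=(s-M)\psi-\varphi$, whose sum is $-M\psi$. It gives two quotients for $(\varphi,\psi)$, with a common functional $g'$, that differ by more than $M$. This is a contradiction.

For the second inequality, the chain rule gives $g(\partial_a(p^K))=\sum_cK_{ca}\,g^K(\partial_cp)$. Apply Hopf's inequality with $h_c=g^K(\partial_c\psi)$ and $F_c=g^K(\partial_c\varphi)/h_c$. ∎

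*Proof of Theorem A.* The matrix $K=e^{-L_1/k}$ is positive and stochastic. Its smallest entry is $w_*/k+O(k^{-2})$ and its largest is $1+O(k^{-1})$. Hence
$$\Big(\frac{1-\kappa}{1+\kappa}\Big)^k\to e^{-2w_*}\qquad(k\to\infty).$$
Let $H=L+W$. Apply Proposition 3 to each factor of $(e^{-W/k}e^{-L/k})^k$, which converges to $e^{-H}$. Lower semicontinuity gives
$$\operatorname{osc}(e^{-H}\varphi\mid e^{-H}\psi)\le e^{-2w_*}\operatorname{osc}(\varphi\mid\psi).$$
Take $\psi$ to be the positive ground state and $\varphi$ a second symmetric eigenfunction. The left side equals $e^{-\Gamma}\operatorname{osc}(\varphi\mid\psi)$, and $0<\operatorname{osc}(\varphi\mid\psi)<\infty$. Thus $\Gamma\ge2w_*$.

For sharpness, take $V_c(n)=\mu_cn$. The gap is then that of the $q\times q$ matrix $L_1+\operatorname{diag}\mu$. Choose $a,b$ with $w_{ab}=w_*$, make these two diagonal entries equal, and send every other $\mu_c$ to $+\infty$. The gap tends to $2w_*$. ∎

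## 3. Proof of Theorem B

The notation of this section is independent of §2. For $N=2$ the gap of $L+V$ is $\sqrt{4+(V_1-V_2)^2}$, and the theorem is clear. Assume $N\ge3$.

### 3.1 Preliminaries

An eigenvector $y$ of $L+V$ with eigenvalue $\lambda$ satisfies
$$y_{i-1}+y_{i+1}=(2+V_i-\lambda)y_i,\qquad y_0=y_1,\quad y_{N+1}=y_N .$$
By the oscillation theorem for Jacobi matrices, the eigenvalues are simple. The first two unit eigenvectors $u,v$ can be chosen so that $u>0$ and $v$ changes sign exactly once, with $v_1<0<v_N$. Put
$$f=v/u,\qquad\rho=v^2-u^2,\qquad T_j=\sum_{i>j}\rho_i\quad(1\le j<N),\qquad x_i=i-\tfrac{N+1}2 .$$
Since $\sum\rho_i=0$, the derivative of $\Gamma$ in the direction of a potential $h$ is
$$\sum_ih_i\rho_i=\sum_j(h_{j+1}-h_j)T_j.\tag{5}$$

The recurrence and $u\perp v$ give
$$u_iu_{i+1}(f_{i+1}-f_i)=-\Gamma\sum_{j\le i}u_jv_j>0\qquad(1\le i<N).\tag{6}$$
So $f$ is strictly increasing. Therefore $\{\rho\le0\}=\{|f|\le1\}$ is a nonempty interval $[s,t]$, and $\rho_i<0$ for $s<i<t$. It follows that $T_j<0$ for $j<s$, that $T_j>0$ for $j\ge t$, and that $T_j$ is strictly increasing for $s\le j<t$. In particular,
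$$T_j\ge0\ \text{ and }\ j<k<N\quad\Longrightarrow\quad T_k>0.\tag{7}$$

Let $m$ be the last index with $v_m<0$, and write $\bar y_i=y_{i^*}$.

**Lemma 4.** Let $V=U+S$, where $U$ is symmetric and $S$ is nondecreasing and nonconstant. Then:

1. $\bar u/u$ is strictly increasing, and $\bar u_i<u_i$ for $i<i^*$.
2. $\bar f_i/\bar f_1\ge f_i/f_1>0$ for $i\le m$.
3. $m\le N/2$. If $m=N/2$, then $v_m+v_{m+1}>0$.

*Proof.* Every eigenvector $y$ satisfies
$$y_i\bar y_{i+1}-y_{i+1}\bar y_i=\sum_{j\le i}(\bar S_j-S_j)y_j\bar y_j.\tag{8}$$
For $y=u$, the summand is odd under $j\mapsto j^*$, nonnegative on the left half, and positive at $j=1$. So (8) is positive for $i<N$, and $\bar u/u$ is strictly increasing. Its values at $i$ and $i^*$ are reciprocal, which proves part 1.

Put $R_i=u_{i+1}/u_i$, $\delta_0=0$, and $\delta_i=1-f_{i+1}/f_i$ for $1\le i\le m$. Then $0<\delta_i<1$ for $1\le i<m$. Differencing (6) gives
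$$R_i\delta_i=\Gamma+\frac{\delta_{i-1}}{(1-\delta_{i-1})R_{i-1}} .$$
The quantities $\bar R_i,\bar\delta_i$ formed in the same way from $\bar u,\bar f$ obey the same recursion as long as $\bar f_i>0$. Part 1 gives $\bar R_i>R_i$ for $1\le i<N$. By induction, $\bar f_i>0$ and $0<\bar\delta_i\le\delta_i$ for $1\le i\le m$. This proves part 2.

In particular $f_{m^*}>0$, so $m\le N/2$. If $m=N/2$, then (8) with $y=v$ and $i=m$ gives $v_m^2-v_{m+1}^2<0$. ∎

### 3.2 Barriers

**Lemma 5.** In Lemma 4, suppose that $U$ is a symmetric barrier. Then $\sum x_i\rho_i>0$, and $T_j>0$ for $N/2\le j<N$.

*Proof.* If $\rho_1\le0$, then $T_1\ge0$, and both claims follow from (5) and (7). Assume $\rho_1>0$. The hypotheses give
$$V_i\le V_j\qquad\text{whenever } i\le j\le i^*.\tag{9}$$
In particular $V_1=\min V$. Since $V$ is nonconstant, $V_1<\lambda_1$.

**Step 1: $u_i>u_j$ whenever $i<j\le i^*$.** Put
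$$d_i=u_i-u_{i+1}=\sum_{j\le i}(\lambda_1-V_j)u_j.$$
Suppose $d_i\le0$ for some $i\le N/2$. Then some summand is negative, so (9) gives $V_j>\lambda_1$ on $[i,i^*]$. Hence $d_j\le0$ on that interval, and $u_{i^*}\ge u_i$. This contradicts Lemma 4.

So $d_i>0$ for $i\le N/2$, which proves the claim when $j\le j^*$. When $j>j^*$, use $u_j<u_{j^*}\le u_i$.

**Step 2: reflect $v$ about its node.** Let $n=2m+1$ if $v_m+v_{m+1}\ge0$, and $n=2m+2$ otherwise. Lemma 4 gives $n\le N+1$. We claim that
$$D_i:=v_i+v_{n-i}\ge0\qquad(1\le i\le m+1).$$

Put $c_i=2+V_i-\lambda_2$. By (9), $c_i$ is nondecreasing on $[1,m+1]$, and $c_1<2$. Define
$$g_i=\sum_{j=1}^{i-1}(2-c_j)_+\,|v_j|\qquad(1\le i\le m+1).$$
Then $0=g_1<g_2\le g_3\le\cdots$. If $i\le m$ and $c_i\le2$, the recurrence gives $g_j=v_j-v_{j-1}$ for all $j\le i+1$.

For $2\le i\le m$ we have
$$D_{i-1}+D_{i+1}\ge c_iD_i,\qquad g_{i-1}+g_{i+1}\le c_ig_i.\tag{10}$$
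The first inequality holds because $c_{n-i}\ge c_i$ and $v_{n-i}\ge0$. For the second, if $c_i>2$ then $g_{i+1}=g_i$ and it is immediate. If $c_i\le2$, its left side is $c_iv_i-c_{i-1}v_{i-1}\le c_i(v_i-v_{i-1})$.

Put $\omega_i=D_{i-1}g_i-D_ig_{i-1}$. We check that $D_{m+1}\ge0$ and $\omega_{m+1}\ge0$.

- If $n=2m+1$, both follow from $D_m=D_{m+1}\ge0$.
- If $n=2m+2$, then $D_{m+1}=2v_{m+1}\ge0$ and $D_m=c_{m+1}v_{m+1}$. Hence $\omega_{m+1}\ge v_{m+1}(c_mg_{m+1}-2g_m)$. The last factor is nonnegative if $c_m\ge2$. Otherwise it equals $-(2-c_m)(v_m+v_{m+1})>0$.

Now argue by downward induction. If $D_i\ge0$ and $\omega_i\ge0$ with $i\ge2$, then $D_{i-1}\ge0$. If also $i\ge3$, then (10) gives
$$\omega_{i-1}-\omega_i=g_{i-1}(D_{i-2}+D_i)-D_{i-1}(g_{i-2}+g_i)\ge0 .$$
This proves the claim.

**Step 3: conclusion.** Steps 1 and 2 give $\rho_{n-i}>\rho_i$ for $1\le i<n/2$. In particular $\rho_{n-1}>\rho_1>0$. So $f_{n-1}>1$, and $\rho_j>0$ for all $j\ge n-1$. Pairing $i$ with $n-i$ yields
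$$\sum_i(i-\tfrac n2)\rho_i>0,\qquad\sum_i\operatorname{sgn}(i-\tfrac n2)\rho_i>0 .$$
The first sum equals $\sum x_i\rho_i$. The second equals $2T_m$ if $n$ is odd and $T_m+T_{m+1}$ if $n$ is even. Thus $T_j>0$ for some $j\le\lceil N/2\rceil$, and (7) finishes the proof. ∎

### 3.3 Repulsive endpoints

**Lemma 6.** If $V=\beta\mathbf 1_{\{1,N\}}+ax$ with $0\le\beta\le1$ and $a>0$, then $\sum x_i\rho_i\ne0$.

*Proof.* Suppose $\sum x_i\rho_i=\sum T_j=0$. By (7), $T_1<0<T_{N-1}$. That is, $\rho_1>0$ and $\rho_N>0$.

**Step 1: $\rho_1\ge\rho_N$.** Suppose $\rho_N>\rho_1$. Since $u_N<u_1$, we get $|f_N|>|f_1|$. Hence $|\bar f_i|\ge|f_i|$ for all $i<i^*$. This follows from Lemma 4 when $i\le m$, and from the monotonicity of $f$ when $i>m$.

We claim that $\bar\rho_i\ge\rho_i$ whenever $i<i^*$ and $i\le t$. If $s\le i\le t$, then $\bar\rho_i\ge\bar u_i^2(f_i^2-1)\ge\rho_i$. If $i<s$, then $i\le m$, and with $r=f_i/f_1$ we have
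$$0<\rho_i=(u_i/u_1)^2\,\big[\rho_1r^2-u_1^2(1-r^2)\big].$$
The same formula holds for $\bar\rho_i$, with $\bar u$, $\rho_N$ and $\bar r=\bar f_i/\bar f_1\in[r,1]$ in place of $u$, $\rho_1$ and $r$. By Lemma 4, neither factor decreases under this replacement. This proves the claim.

If $x_t>0$, the claim gives $\sum x_i\rho_i=\sum_{i<i^*}|x_i|(\bar\rho_i-\rho_i)>0$.

If $x_t\le0$, write $\sum x_i\rho_i=\sum(x_i-x_t)\rho_i$. Only the terms with $i<s$ are negative. Such a term and the term of index $i^*$ sum to at least $-2x_t\rho_i\ge0$, and the sum is strictly positive for $i=1$.

Both cases contradict $\sum x_i\rho_i=0$.

**Step 2: an energy identity.** Put $\theta=1-\beta\ge0$. For a unit eigenvector $y$, now use the convention $y_0=\theta y_1$, $y_{N+1}=\theta y_N$. Then $y_{i-1}+y_{i+1}=c_iy_i$ for $1\le i\le N$, where $c_i=2-\lambda+ax_i$. The quantity
$$E_i=y_i^2+y_{i+1}^2-(c_i+\tfrac a2)y_iy_{i+1}\qquad(0\le i\le N)$$
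satisfies $E_{i-1}-E_i=\frac a2c_iy_i^2$. Summing over $i$ gives
$$k_+(\lambda)y_1^2-k_-(\lambda)y_N^2=\frac a2\Big(2-\lambda+a\sum x_iy_i^2\Big),\qquad k_\pm(\lambda)=\beta^2+\theta\big(\lambda\pm\tfrac{aN}2\big).$$
Subtract the identity for $u$ from the identity for $v$:
$$k_+(\lambda_2)\rho_1-k_-(\lambda_2)\rho_N+\theta\Gamma(u_1^2-u_N^2)=-\frac{a\Gamma}2 .$$
Since $\lambda_2\ge\min V>-aN/2$, we have $k_+(\lambda_2)\ge\max\{0,k_-(\lambda_2)\}$. Also $\rho_1\ge\rho_N>0$ and $u_1>u_N$. So the left side is nonnegative, a contradiction. ∎

### 3.4 Completion of the proof

**Convex $W$.** Up to an additive constant, $W$ belongs to the family
$$W'_i=ax_i+\sum_{1<j<N}b_j(i-j)_+,\qquad a\in\mathbb R,\quad0\le b_j\le W_{j-1}-2W_j+W_{j+1}.$$
The gap of $L+U+W'$ tends to infinity as $|a|\to\infty$, uniformly in $b$. So it attains its minimum on this family.

At a minimizer, variation of $a$ gives $\sum x_i\rho_i=\sum T_k=0$. By (7), it follows that $\partial\Gamma/\partial b_j=\sum_{k\ge j}T_k>0$. Hence every $b_j$ is zero. If $a\neq0$, reflect the path so that $a>0$. Then Lemma 5 or Lemma 6 gives a contradiction. Thus $W'=0$ is the unique minimizer.

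**Centred wells.** Minimize the gap over the compact family of potentials $W'$ with $W'_1=0$ whose increments $h_j=W'_{j+1}-W'_j$ lie between $0$ and $W_{j+1}-W_j$. At a minimizer, (5) gives $h_jT_j\le0$ for all $j$.

If $h_j<0<h_k$, then $j<k$ and $T_j\ge0\ge T_k$, contrary to (7). So $W'$ is monotone. After reflecting, we may assume it is a nondecreasing centred well. If it is nonconstant, then $h_j>0$ for some $j\ge N/2$. Lemma 5 gives $T_j>0$, a contradiction. Again $W'=0$ is the unique minimizer. ∎

## 4. Proof of Corollary C

**The inequality.** Divide the interval into $N$ equal cells, with $N$ even. Let $W_i$ be $N^{-2}$ times the average of $V$ over the $i$th cell. Then $W$ is convex or a centred well. Since $\alpha\le0$, the potential $U=(\alpha/N)\mathbf 1_{\{1,N\}}$ is a symmetric barrier.

Interpolate a vector $y$ linearly between the cell midpoints, and extend it as a constant on each outer half-cell. Up to errors $o(1)\|y\|_{H^1}^2$, the quantities $N\langle y,(L+U+W)y\rangle$ and $N^{-1}\sum y_i^2$ equal
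$$\int(y'^2+Vy^2)+\alpha\big(y(-\tfrac12)^2+y(\tfrac12)^2\big)\qquad\text{and}\qquad\int y^2 .$$
These interpolants approximate every function in $H^1$. The min–max principle therefore gives $N^2\Gamma(L+U+W)\to\Lambda(V,\alpha)$, and likewise $N^2\Gamma(L+U)\to\Lambda(0,\alpha)$. Now apply Theorem B(a).

**Equality.** Suppose a nonconstant $V$ gives equality. Then it minimizes the gap in its class. Define $u,v,\rho$ as before, and put $T(x)=\int_x^{1/2}\rho$. The ratio $v/u$ is strictly increasing [8, proof of Lemma 4.1], so $T$ has the sign property (7). The first variation of the gap in a direction $h$ is $\int T\,dh$.

Use the variations of §3.4, with the measures $V''$ and $dV$ in place of $b_j$ and $h_j$. After a reflection, they show that $V$ is nondecreasing and that
$$\int T=0\qquad\text{or}\qquad T(x)\le0\ \text{ for some }x\in[0,\tfrac12).\tag{11}$$
If $\rho(-\frac12)\le0$, then $T>0$ on the open interval, which contradicts (11). So $\rho(-\frac12)>0$.

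As in (8), the Wronskian of $u(x)$ and $u(-x)$ gives $u(x)>u(-x)$ for $x<0$, and $u'(0)<0$. Also $u'(-\frac12)\le0$, and $u''=(V-\lambda_1)u$ can change sign only from negative to positive. Hence $u$ is nonincreasing on $[-\frac12,0]$.

Sturm comparison of $v(x)$ with $v(-x)$ shows that the zero $x_0$ of $v$ is negative. For $0\le r\le x_0+\frac12$, the previous paragraph then gives $u(x_0+r)\le u(x_0-r)$. Sturm comparison starting from $x_0$ gives $v(x_0+r)\ge|v(x_0-r)|$. Therefore $\rho(x_0+r)\ge\rho(x_0-r)$ on this range, and $\rho>0$ on $[2x_0+\frac12,\frac12]$.

It follows that $\int T=\int(x-x_0)\rho>0$ and $T(x_0)>0$. By the sign property, $T>0$ on $[0,\frac12)$. This contradicts (11). ∎
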